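\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\title{Quotient of Bergman kernels near arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Bergman kernel of the $p$-th power of a singular Hermitian line bundle with the Bergman kernel of an open set on which the curvature is strictly positive. The dimension and the singularities are arbitrary. The quotient of the two kernels is $1+O(e^{-2\sqrt{2p}\,d})$, where $d$ is the distance to the boundary of the open set. This bound is optimal up to a constant factor, and the constant in the exponent is attained by a single metric on the Riemann sphere.
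\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the localization of Bergman kernels near the singularities of a Hermitian line bundle. The kernel can be extremely small there, so an estimate for the quotient of two kernels says much more than an estimate for their difference. Auvray, Ma and Marinescu \cite{AMM2} obtained such an estimate at a Poincar\'e cusp of a Riemann surface. We prove that it holds for every singularity and in every dimension, and we find the optimal error term in this generality.

Let us recall their result, which builds on \cite{AMM1}. Let $\overline\Sigma$ be a compact Riemann surface, $D$ a nonempty finite subset, $\omega_\Sigma$ a Hermitian form on $\Sigma=\overline\Sigma\smallsetminus D$, and $L\to\overline\Sigma$ a holomorphic line bundle with a metric $h$ that is smooth on $\Sigma$. The hypotheses can be grouped as follows.
\begin{itemize}
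\item[$(\alpha)$] Around each point of $D$ there are a coordinate $z$ and a frame $e$ of $L$ with $|e|_h^2=t$ and $\omega_\Sigma=i\,dz\wedge d\bar z/(|z|^2t^2)$, where $t=-\log|z|^2$.
\item[$(\beta)$] $iR^L\geq\varepsilon\omega_\Sigma$ on $\Sigma$ for some $\varepsilon>0$.
\end{itemize}
Write $B_p$ for the Bergman kernel function of $L^p$ on $\Sigma$, and $B_p^{\D^*}$ for that of the model $(\alpha)$ on the punctured unit disc.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{AMM2}}]\label{t:AMM}
Under $(\alpha)$ and $(\beta)$, the function $B_p/B_p^{\D^*}-1$ and its derivatives in $z,\bar z$ are $O(p^{-\infty})$, uniformly near $D$.
\end{thm}

Sun \cite{Sun} proved a superexponential bound for this quotient on the shrinking discs $|z|\leq\exp(-(p-2)^{3/8})$. The work closest to ours is that of Zhou \cite{Zhou}. Using peak sections and Agmon estimates, he extended the $O(p^{-\infty})$ bound for the quotient to asymptotically complex hyperbolic cusps. For metrics of Poincar\'e type along a divisor he estimated the difference of the kernels. These results depend on a model for the singularity. For general plurisubharmonic (psh) weights, local and global kernels are known to be comparable up to a constant factor; see B\l ocki--Darvas \cite[\S2]{BD}.

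Our setting involves no model. Fix a connected projective or Stein manifold $M$, a Hermitian form $\omega$ on $M$, and an open set $U\Subset M$ with $U\neq M$. Put
\[
d(x)=\dist_\omega(x,M\smallsetminus U),
\]
normalized so that $i\,dz\wedge d\bar z$ gives the distance $\sqrt2\,|z-z'|$. Let $X=Z\smallsetminus Z'$, where $Z,Z'$ are closed analytic subsets of $M$, and assume that $X$ is a connected manifold of dimension $n\geq1$. Let $(L,h)$ be a singular Hermitian line bundle on $X$. Let $dv$ be a possibly singular volume form on $X$, which we also regard as a metric $h_v$ on $K_X^*$. All local weights $\varphi=-\log|e|^2$ are taken upper semicontinuous and locally integrable, and a metric is \emph{semipositive} if its weights are psh. We assume:
\begin{itemize}
\item[(A)] $iR^L\geq\omega$ on $U\cap X$ as currents, and $L$ has a semipositive metric $h'\geq h$ on $X$ which equals $h$ on $U\cap X$.
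\item[(B)] For some $p_0\in\N$, the bundle $L^{p_0}\otimes K_X^*$ has a semipositive metric $H_0\geq h^{p_0}\otimes h_v$ on $X$, with equality on $U\cap X$.
\end{itemize}
For example, let $dv$ be the volume form of a K\"ahler metric $\omega_X\geq c\,\omega$ whose Ricci curvature is bounded below, and let $iR^L\geq\varepsilon\omega_X$. Then (A) and (B) hold after rescaling $\omega$. This covers $(\alpha)$, $(\beta)$ and metrics of Poincar\'e type in any dimension. In general $h$ may be singular on a dense set, and its curvature may change sign outside $U$.

Let $B_p$ and $B_p^U$ be the Bergman kernel functions of the holomorphic sections of $L^p$ that are square integrable for $h^p$ and $dv$, on $X$ and on $U\cap X$ respectively. In the quotient
\[
Q_p=B_p/B_p^U
\]
we cancel the common factor $e^{-p\varphi}$. Thus $Q_p$ is defined wherever some square integrable section on $U\cap X$ does not vanish. Here is our main theorem.

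\begin{thm}\label{t:main}
There is a constant $C=C(M,\omega,U,p_0)$ such that, for all $(X,L,h,dv)$ satisfying {\rm(A)} and {\rm(B)}, all $p\geq1$, and all $x\in U\cap X$ at which $Q_p$ is defined,
\begin{equation}\label{e:main}
1-Ce^{-2\sqrt{2p}\,d(x)}\leq Q_p(x)\leq1 .
\end{equation}
\end{thm}

In particular, if two such sets of data agree over $U$, the quotient of their Bergman kernels is $1+O(e^{-c\sqrt p})$ on the intersection of $X$ with any compact subset of $U$. This compact set may meet $Z'$ and the singularities of $h$.

For special singularities the error can be smaller, as Sun's result shows. Under (A) and (B), however, \eqref{e:main} cannot be improved. Let $\D_r=\{|z|<r\}$ and $\D=\D_1$. Take $M=X=\mathbb P^1$, $U=\D$ and $dv=\omega$, where $\omega=i\,dz\wedge d\bar z$ on $\D_2$. If $iR^L\geq\omega$ on $\mathbb P^1$, then \eqref{e:main} gives $1-Q_p(0)\leq Ce^{-4\sqrt p}$, with $C$ independent of $(L,h)$.

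\begin{thm}\label{t:sharp}
In this situation the following hold.

{\rm(i)} There is $c>0$ such that for every $p\geq1$ some smooth Hermitian line bundle with $iR^L\geq\omega$ satisfies $1-Q_p(0)\geq c\,e^{-4\sqrt p}$.

{\rm(ii)} There are a fixed singular Hermitian line bundle with $iR^L\geq\omega$ and a sequence $p_j\to\infty$ such that $1-Q_{p_j}(0)=e^{-(4+o(1))\sqrt{p_j}}$.
\end{thm}

The estimate for Euclidean derivatives in Theorem \ref{t:AMM} is false for general singularities (Remark \ref{r:deriv}). Its replacement is a multiplicative estimate for jets. For a linear form $\Lambda$ on the $k$-jets at $x$ of holomorphic sections of $L^p$, and an open set $W\ni x$, put
\begin{equation}\label{e:K}
K_W(\Lambda)=\sup\big\{|\Lambda s|^2:\ s\in H^0(W\cap X,L^p),\ \|s\|_{W\cap X}\leq1\big\}.
\end{equation}

\begin{thm}\label{t:jets}
For each $k\geq0$ there is $C=C(M,\omega,U,p_0,k)$ such that, under {\rm(A)} and {\rm(B)}, for all $p\geq1$, $x\in U\cap X$ and $\Lambda$ as above,
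\[
\big(1-Ce^{-2\sqrt{2p}\,d(x)}\big)K_U(\Lambda)\leq K_M(\Lambda)\leq K_U(\Lambda).
\]
\end{thm}

For Poincar\'e cusps, the curvature hypothesis $(\beta)$ can be replaced by a topological one, which is also necessary.

\begin{cor}\label{c:cusp}
Assume only $(\alpha)$. If $\deg L>0$, then $B_p/B_p^{\D^*}=1+O(e^{-c\sqrt p})$ uniformly on a fixed punctured neighborhood of $D$, for some $c>0$. If $\deg L\leq0$, then $B_p\equiv0$.
\end{cor}

The strategy for Theorem \ref{t:main} is to bound $K_U-K_M$ by an exponentially small multiple of the kernel of a ball of radius about $p^{-1/2}$, and then to compare the latter with $K_M$. The size of the kernels never has to be known. The first step uses Agmon's method \cite{Ag}; for its use in off-diagonal estimates of Bergman kernels see \cite{Ch,De,MM}. For Theorem \ref{t:sharp} we use dense rows of logarithmic poles with Lelong number slightly below one. After division by a holomorphic function they act as small negative masses, which cancel the curvature on average. That only fractional parts of the masses matter is the Aharonov--Bohm effect, exploited for the $\db$-Neumann problem by Christ and Fu \cite{CF}. We also use the Floquet--Bloch principle that complex quasi-momenta limit exponential decay.

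Section \ref{s:est} contains the proofs of Theorems \ref{t:main} and \ref{t:jets}, and Section \ref{s:opt} that of Theorem \ref{t:sharp}. Section \ref{s:app} treats Corollary \ref{c:cusp} and Fubini--Study forms. Throughout, $dA$ is Lebesgue measure on $\C$.

\section{Estimate for the quotient of Bergman kernels}\label{s:est}

In Section \ref{s:21} we derive the two theorems from an inequality between the kernels of three nested sets, Lemma \ref{l:three}. That inequality is proved in Section \ref{s:22}.

\subsection{Proof of Theorems \ref{t:main} and \ref{t:jets}}\label{s:21}

Let $(F,H)$ be a semipositive singular Hermitian line bundle on $X$. The $L^2$ norm of an $F$-valued $(n,0)$-form needs no metric on $X$. In the next two lemmas, $K_W(\Lambda)$ is defined by \eqref{e:K} with such forms in place of sections of $L^p$, and $\Lambda$ acts on $k$-jets at $x\in X$.

We will use two standard reductions. First, remove from $X$ the zero set of a function on $M$, or of a section of an ample bundle on $M$, that vanishes on $Z'$ but not at $x$. The result is Stein. Then remove the zero set of a section of $F$ that does not vanish at $x$. We obtain a Stein manifold $Y\ni x$ on which $F$ is trivial and $H=e^{-\Phi}$ with $\Phi$ psh. Weights are locally bounded above, so square integrable holomorphic forms extend across $X\smallsetminus Y$. Hence replacing $X$ by $Y$ changes no $K_W(\Lambda)$.

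Second, if open sets $W_j\ni x$ increase to $W$ and psh weights $\Phi_j$ decrease to $\Phi$, then
\begin{equation}\label{e:mono}
K_{W_j,\Phi_j}(\Lambda)\searrow K_{W,\Phi}(\Lambda).
\end{equation}
Indeed, the norms increase with $j$. A subsequence of the extremal forms converges locally uniformly, and the limit has norm at most one by Fatou's lemma.

\begin{lem}\label{l:three}
Suppose that $iR^F\geq\lambda\omega$ on $U\cap X$. Let $W\subset U$ be an open set containing $x$, with $R:=\sqrt{2\lambda}\,\dist_\omega(W,M\smallsetminus U)>3$. Then
\[
K_U(\Lambda)\leq K_M(\Lambda)+e^{6-2R}K_W(\Lambda).
\]
\end{lem}

The second ingredient is the classical localization argument with a logarithmic pole; compare \cite[Lemma 2.1]{BD}.

\begin{lem}\label{l:rough}
Let $W=\{|z|<r\}$ be a relatively compact ball in a chart of $M$ centered at $x$. If $iR^F\geq(n+k+1)r^{-2}\,\ddb|z|^2$ on $W\cap X$, then $K_W(\Lambda)\leq C_{n,k}K_M(\Lambda)$.
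\end{lem}

\begin{proof}
We rescale so that $r=1$. Put $\psi=(n+k)(\log|z|^2+1-|z|^2)$ on $W$ and $\psi=0$ elsewhere. Then $\psi\leq0$, and $\psi$ is $C^{1,1}$ away from $x$. So $\Phi+\psi$ is psh on $Y$, and $\ddb(\Phi+\psi)\geq\ddb|z|^2$ on $W\cap Y$.

Fix a radial cut-off $\chi\in C_0^\infty(W)$ equal to one for $|z|\leq1/2$. Then $i\partial\chi\wedge\db\chi\leq C\,\ddb(\Phi+\psi)$. Let $s$ be a holomorphic $n$-form on $W\cap Y$ of norm one. The H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{Dem} gives $u$ on $Y$ with $\db u=\db\chi\wedge s$ and
\[
\int_Y|u|^2e^{-\Phi-\psi}\leq C\int_{Y\cap\operatorname{supp}d\chi}|s|^2e^{-\Phi-\psi}\leq C'_{n,k}.
\]
Near $x$ the form $u$ is holomorphic and $e^{-\Phi-\psi}\geq c|z|^{-2(n+k)}$, so the $k$-jet of $u$ at $x$ vanishes. Thus $\chi s-u$ is holomorphic on $Y$, has the same $k$-jet as $s$, and has norm bounded in terms of $n$ and $k$.
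\end{proof}

We now prove Theorem \ref{t:jets}; Theorem \ref{t:main} is the case $k=0$. The inequality $K_M\leq K_U$ follows by restriction. The other one is trivial when $\sqrt p\,d(x)$ is below a fixed constant, provided $C$ is large. Since $d$ is bounded, we may assume that both $p$ and $\sqrt p\,d(x)$ are large.

View sections of $L^p$ as $n$-forms with values in $F=L^p\otimes K_X^*$, and put
\[
\lambda=p-p_0,\qquad H=(h')^{\lambda}\otimes H_0 .
\]
This metric is semipositive, with curvature at least $\lambda\omega$ on $U\cap X$. Passing from $h^p\otimes h_v$ to $H$ preserves $K_U$ and does not increase $K_M$. So it suffices to treat $H$.

Since $\overline U$ is compact, there are $r_0,a>0$ such that each $x\in U$ is the center of a coordinate ball of radius $r_0$ on which $a^{-1}\ddb|z|^2\leq\omega\leq a\,\ddb|z|^2$. Let $W$ be the concentric ball of radius $r=(a(n+k+1)/\lambda)^{1/2}$. By our assumption $r<r_0$, $W\subset U$, and
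\[
R\geq\sqrt{2\lambda}\,d(x)-2a\sqrt{n+k+1}\geq\sqrt{2p}\,d(x)-C_1>3,
\]
where $C_1$ depends only on $M,\omega,U,p_0,k$. The two lemmas give
\[
K_U(\Lambda)\leq\big(1+C_{n,k}e^{6+2C_1}e^{-2\sqrt{2p}\,d(x)}\big)K_M(\Lambda),
\]
which implies the assertion. \qed

\begin{rmk}
The existence of $h'$ in (A) is necessary in the following sense. Let $X=M$, let $dv$ be smooth, and let $U$ be a relatively compact ball in a chart, with $\varphi$ psh on $U$. Suppose that $Q_p\to1$ almost everywhere on $U$. Write $B_p=\beta_pe^{-p\varphi}$, and let $\varphi'$ be the upper regularization of $\limsup p^{-1}\log\beta_p$. The mean value inequality gives $\varphi'\leq\varphi$. The Ohsawa--Takegoshi extension theorem from a point \cite{OT} gives $B_p^U\geq c>0$ where $\varphi$ is finite, with $c$ independent of $p$. Hence $\varphi'$ is a psh weight on $L$ which equals $\varphi$ almost everywhere on $U$, and therefore everywhere on $U$.
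\end{rmk}

\subsection{Proof of Lemma \ref{l:three}}\label{s:22}

\textit{Step 1. Smoothing.} Choose $\lambda'<\lambda$ and $R'$ with $3<R'<\sqrt{2\lambda'}\dist_\omega(W,M\smallsetminus U)$, and set
\[
\rho=\min\big\{R',\sqrt{2\lambda'}\dist_\omega(\cdot,W)\big\}.
\]
This Lipschitz function vanishes on $W$ and equals $R'$ outside a compact set $U'\subset U$. It satisfies $i\partial\rho\wedge\db\rho\leq\lambda'\omega$ almost everywhere on $Y$.

Let $\Omega\Subset Y$ be a smoothly bounded strictly pseudoconvex open set containing $x$. Embed $Y$ in some $\C^m$ with coordinate $w$, and pull $\Phi$ back by a holomorphic retraction of a neighborhood onto $Y$. Convolve with a radial mollifier of radius $1/j$ and add $|w|^2/j$. For large $j$ this gives smooth strictly psh functions $\Phi_j\searrow\Phi$ near $\overline\Omega$. Since $\omega$ is continuous, $\ddb\Phi_j\geq\lambda'\omega$ on $\overline\Omega\cap U'$ for large $j$.

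It suffices to prove the lemma with $(\Omega,\Phi_j,R')$ in place of $(X,\Phi,R)$. Indeed, by \eqref{e:mono} we can then let $j\to\infty$, next $\Omega\nearrow Y$, and finally $R'\to R$. We drop the index and the prime, and give $\Omega$ the K\"ahler metric $\ddb\Phi$. Then $|\db\rho|\leq1$.

\smallskip
\textit{Step 2. The equation.} For $(n,1)$-forms in $\mathcal D=\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ put
\[
q(v,v')=\langle\db v,\db v'\rangle+\langle\db^*v,\db^*v'\rangle .
\]
The curvature equals the K\"ahler form, so the Bochner--Kodaira--Morrey--Kohn inequality reads $q(v,v)\geq\|v\|^2$. Multiplication by a real Lipschitz function $\eta$ preserves $\mathcal D$. The Leibniz rule and the identity $|\theta\wedge v|^2+|(\theta\wedge)^*v|^2=|\theta|^2|v|^2$ give
\begin{equation}\label{e:IMS}
q(\eta v,\eta v)=\operatorname{Re}q(v,\eta^2v)+\int_\Omega|\db\eta|^2|v|^2 .
\end{equation}
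Here and below the weight is included in the integrals.

Let $R_1=R-\pi/2>1$ and $\chi=\cos\big(\max\{\rho-R_1,0\}\big)$. Then $\chi^2+|\db\chi|^2\leq1$, and $\chi$ vanishes outside $U'$. Given a holomorphic $n$-form $s$ on $U\cap\Omega$ of norm one, put $\alpha=\db\chi\wedge s$. Then
\begin{equation}\label{e:split}
\|\chi s\|^2+\|\alpha\|^2\leq1 .
\end{equation}
Let $P$ be the Bergman projection of $\Omega$ and $u=\chi s-P(\chi s)$. The operator $\db$ has closed range, so $u=\db^*v$ for some $v\in\mathcal D$ with $\db v=0$. Therefore
\[
q(v,v')=\langle\alpha,v'\rangle\quad\text{for all }v'\in\mathcal D .
\]
Taking $v'=v$ shows that $\|v\|\leq\|\alpha\|$.

\smallskip
\textit{Step 3. Decay.} Let $\eta$ equal $e^{R_1-1}$ where $\rho\leq1$, $e^{R_1-\rho}$ where $1\leq\rho\leq R_1$, and $1$ where $\rho\geq R_1$. Then $|\db\eta|\leq\eta$, and $\eta=1$ on the support of $\alpha$. By \eqref{e:IMS},
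\[
e^{2R_1-2}\int_{\{\rho<1\}}|v|^2\leq\int_\Omega(\eta^2-|\db\eta|^2)|v|^2\leq\operatorname{Re}\langle\alpha,v\rangle\leq\|\alpha\|^2 .
\]
Next apply \eqref{e:IMS} to $\eta_1=\max\{1-\rho,0\}$, which equals one on $W$ and vanishes on the support of $\alpha$. We get
\[
\|u\|_{W\cap\Omega}^2\leq q(\eta_1v,\eta_1v)\leq\int_{\{\rho<1\}}|v|^2\leq e^{6-2R}\|\alpha\|^2 .
\]
On $W\cap\Omega$ the form $u$ is holomorphic and $s=P(\chi s)+u$. Hence
\[
|\Lambda s|\leq K_\Omega(\Lambda)^{1/2}\|\chi s\|+e^{3-R}K_{W\cap\Omega}(\Lambda)^{1/2}\|\alpha\| .
\]
The Cauchy--Schwarz inequality and \eqref{e:split} finish the proof. \qed

\section{Optimality of the estimate}\label{s:opt}

Section \ref{s:31} computes the effect of dense rows of poles. Circular rows give Theorem \ref{t:sharp}(i) in Section \ref{s:32}. In Section \ref{s:33} we deduce part (ii) from Lemma \ref{l:slow}, which is proved with straight rows in Section \ref{s:34}.

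For a subharmonic $\Psi$, let $K_r(\Psi)$ be the supremum of $|f(0)|^2$ over holomorphic $f$ on $\D_r$ with $\int_{\D_r}|f|^2e^{-\Psi}dA\leq1$. Let $u$ be subharmonic on $\C$. Cut off the measure $\ddb u$ outside $\D_2$, and add $\omega$. Then add a smooth nonnegative form supported outside $\D_2$ so that the total mass lies in $2\pi\N$. The result is the curvature of a line bundle $(L,h)$ on $\mathbb P^1$ with $iR^L\geq\omega$. Its weight on $\D_2$ is $\varphi=|z|^2+u$ in a suitable frame, and $h$ is smooth if $u$ is. By restriction,
\begin{equation}\label{e:discs}
Q_p(0)\leq K_2(p\varphi)/K_1(p\varphi).
\end{equation}
So we only need to construct weights in the plane.

\subsection{An integral formula}\label{s:31}

Write $z=x+iy$. Fix $y_1<\dots<y_J$ and $a_1,\dots,a_J>0$. Identify $c=(c_0,\dots,c_J)\in\C^{J+1}$ with the step function that takes these values on the successive intervals of $\mathbb R\smallsetminus\{y_1,\dots,y_J\}$. For a large integer $N$ put
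\[
w_N(z)=\prod_{j=1}^J\big|1-e^{iNx-N|y-y_j|}\big|^{2a_j/N},\qquad
G_c(z)=c_0+\sum_{j=1}^J\frac{c_j-c_{j-1}}{1-e^{iN(z-iy_j)}} .
\]
Let $[\,\cdot\,]$ denote the mean in $x$ over a period $2\pi/N$.

\begin{lem}\label{l:rows}
If $f$ is bounded and integrable on $\mathbb R$ and continuous near each $y_j$, then
\[
\lim_{N\to\infty}\int[G_c\overline{G_{c'}}\,w_N]f\,dy
=\int c\,\overline{c'}f\,dy+\sum_{j=1}^J\frac{f(y_j)}{2a_j}(c_j-c_{j-1})\overline{(c'_j-c'_{j-1})} .
\]
\end{lem}

\begin{proof}
We have $G_c=c(y)+\sum(c_j-c_{j-1})e_j$, where $|e_j|=|\xi|/|1-\xi|$ with $\xi=e^{iNx-N|y-y_j|}$. The $j$-th factor of $w_N$ is uniformly bounded. Outside any fixed strip around $y=y_j$, this factor tends uniformly to one and $e_j=O(e^{-N|y-y_j|})$. So $[w_N]\to1$ boundedly almost everywhere, and the measure $[|e_j|^2w_N]\,dy$ concentrates at $y_j$. Using $\xi$ as a variable on each side of this line, we find that its mass tends to
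\[
\lim_{N\to\infty}\frac1{\pi N}\int_\D|1-\xi|^{2a_j/N-2}dA(\xi)
=\lim_{N\to\infty}\frac1{2\pi a_j}\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{2a_j/N}d\theta=\frac1{2a_j}.
\]
The limit measures $dy,\delta_{y_1},\dots,\delta_{y_J}$ are mutually singular. Hence the mixed terms tend to zero by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}(i)}\label{s:32}

Let $R=\sqrt p$. Put $r_j=2^{-1/2}+j\ell$, where $\ell>0$ is small and no $r_j$ equals $R$ or $2R$. For the indices $j\geq1$ with $r_j<2R$, put $a_j=r_j^2-r_{j-1}^2$ and $y_j=\log r_j$. Set
\[
\Phi(\zeta)=|\zeta|^2+\sum_j\Big(1-\frac{a_j}N\Big)\log\big|1-(\zeta/r_j)^N\big|^2,\qquad
\psi(r)=r^2-\sum_j2a_j\log^+\frac r{r_j}.
\]
For large $N$ the function $\Phi-|\zeta|^2$ is subharmonic.

Let $\varrho\in\{R,2R\}$. Write $\zeta=e^{-iz}$, and divide holomorphic functions by $\prod(1-(\zeta/r_j)^N)$. Then $1/K_\varrho(\Phi)$ is the minimum of
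\[
\|G\|^2=\int_{\D_\varrho}|G|^2w_Ne^{-\psi(|\zeta|)}dA(\zeta)
\]
over meromorphic $G$ with $G(0)=1$ and at most simple poles at the points $\zeta^N=r_j^N$. The minimizer is unique, hence a function of $\zeta^N$. It can therefore be written $G_c+E$, where $c_0=1$, only the circles with $r_j<\varrho$ occur in $G_c$, and $E$ is holomorphic with a zero of order at least $N$ at $0$.

Take $\varrho'<\varrho$ close to $\varrho$. On $\varrho'<|\zeta|<\varrho$ we have $w_N\to1$ uniformly, and $|G_c|\leq2|c|$ for large $N$. The mean value inequality on this annulus and the Schwarz lemma give $\sup_{\D_{\varrho'}}|E|=o(1)\|E\|$. Since the annulus can be arbitrarily thin, $\langle G_c,E\rangle=o(1)|c|\,\|E\|$. Lemma \ref{l:rows} now gives
\begin{equation}\label{e:network}
\lim_{N\to\infty}\frac1{K_\varrho(\Phi)}
=2\pi\min_{c_0=1}\bigg\{\int_0^\varrho|c(\log r)|^2e^{-\psi}r\,dr
+\sum_{j\geq1,\,r_j<\varrho}\frac{r_j^2e^{-\psi(r_j)}}{2a_j}|c_j-c_{j-1}|^2\bigg\}.
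\end{equation}

Let $\ell\to0$. On $[0,r_0]$ we have $\psi=r^2$. On $[r_0,2R]$, uniformly,
\[
\psi(r)\longrightarrow r^2-4\int_{r_0}^rs\log\frac rs\,ds=\frac12+\log\frac r{r_0}.
\]
Thus $re^{-\psi}\to b:=(2e)^{-1/2}$ there, and the coefficients in the sum in \eqref{e:network} are $(1+o(1))\,b/(4\ell)$. The minimum of $\int_{r_0}^\varrho(|g|^2+|g'|^2/4)\,dr$ with $g(r_0)=1$ is $\frac12\tanh(2\varrho-2r_0)$, attained by a multiple of $\cosh(2\varrho-2r)$. Sampling this function gives an upper bound for \eqref{e:network}, and linear interpolation of the $c_j$ gives the matching lower bound. So \eqref{e:network} tends to
\[
m(\varrho)=\pi(1-e^{-1/2})+\pi b\tanh(2\varrho-\sqrt2).
\]
There is an absolute constant $c_*>0$ with $1-m(R)/m(2R)>c_*e^{-4R}$ for all $R\geq1$. Taking $\ell$ small and then $N$ large, we obtain
\[
1-K_{2R}(\Phi)/K_R(\Phi)>c_*e^{-4R}.
\]
By \eqref{e:mono} this persists when $\Phi-|\zeta|^2$ is mollified slightly. Now apply \eqref{e:discs} to $\varphi(z)=\Phi(\sqrt p\,z)/p$. \qed

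\subsection{Proof of Theorem \ref{t:sharp}(ii)}\label{s:33}

The weights just constructed have too much mass to be superposed. The next lemma achieves almost the same decay with far fewer poles.

\begin{lem}\label{l:slow}
Let $0<\delta<1$. There are a rational $\gamma\in(0,1)$ and an entire function $S$ with $S(0)\neq0$, whose zeros are simple and number $O(R)$ in $\D_R$, with the following property. If $\Phi=|z|^2+\gamma\log|S|^2$, and $g$ is the reproducing kernel at $0$ of the entire functions in $L^2(e^{-\Phi}dA)$, then
\[
\int_\C e^{(4+\delta)|z|}|g|^2e^{-\Phi}dA=\infty .
\]
\end{lem}

Granting the lemma, put
\[
\mathcal R(\Psi,f)=\frac{K_2(\Psi)}{|f(0)|^2}\int_\D|f|^2e^{-\Psi}dA\ \geq\ \frac{K_2(\Psi)}{K_1(\Psi)}
\]
for holomorphic $f$ with $f(0)\neq0$ and finite integral. If $P$ is holomorphic on $\D_2$ and $P(0)\neq0$, multiplication by $P$ is an isometry from the Bergman space of $\Psi$ onto that of $\Psi+\log|P|^2$. Hence
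\begin{equation}\label{e:gauge}
\mathcal R(\Psi+\log|P|^2,Pf)=\mathcal R(\Psi,f).
\end{equation}
For a finite positive measure $\mu$ on $\D_2$ let $u_\mu(z)=\int\log(|z-a|^2/16)\,d\mu(a)$. Note that $u_\mu\leq0$ on $\D_2$.

\smallskip
\textit{Step 1. One value of $p$.} Normalize $g$ to have norm one, and let $T(R)$ be the mass of $|g|^2e^{-\Phi}$ outside $\D_R$. By the lemma, $T(R)\geq e^{-(4+2\delta)R}$ for arbitrarily large $R$. Given an integer $m\geq1$, let $p$ be the largest multiple of $m$ not exceeding $R^2$. For large such $R$ we have $T(\sqrt p)\geq\frac12e^{-(4+2\delta)\sqrt p}$.

Apply Theorem \ref{t:main} with $M=X=\C$, $U=\D_2$ and the weight $\Phi(\sqrt p\,z)/p$. Its constant does not depend on the weight, so for large such $p$,
\[
\mathcal R\big(\Phi(\sqrt p\,\cdot),g(\sqrt p\,\cdot)\big)\leq(1+Ce^{-8\sqrt p})\big(1-T(\sqrt p)\big)<1-e^{-(4+3\delta)\sqrt p}.
\]
Let $\mu$ give mass $\gamma/p$ to each zero of $S(\sqrt p\,\cdot)$ in $\D_2$. Its total mass is $O(p^{-1/2})$, and $\Phi(\sqrt p\,\cdot)$ differs from $\Psi=p(|z|^2+u_\mu)$ by a harmonic function on $\D_2$. By \eqref{e:gauge} there is $f$ with
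\begin{equation}\label{e:one}
\mathcal R(\Psi,f)<1-e^{-(4+3\delta)\sqrt p},\qquad|f|^2e^{-\Psi}\in L^s(\D)\ \text{ for }1<s<1/\gamma .
\end{equation}

\textit{Step 2. Stability.} The strict inequality in \eqref{e:one} survives the addition of $pu_\nu$ to $\Psi$, for all $\nu$ of sufficiently small mass $|\nu|$. Indeed, $K_2$ can only decrease. Moreover, if $s'$ is the exponent conjugate to $s$, Jensen's inequality gives
\[
\int_\D(e^{-pu_\nu}-1)^{s'}dA\leq\int_\D(e^{-ps'u_\nu}-1)\,dA
\leq\sup_{a\in\D_2}\int_\D\Big(\Big|\frac{z-a}4\Big|^{-2ps'|\nu|}-1\Big)dA .
\]
This tends to zero with $|\nu|$, and H\"older's inequality proves the claim.

\smallskip
\textit{Step 3. Superposition.} We choose $p_j\to\infty$ and $\mu_j$ inductively by Step 1, with $\delta=1/(3j)$. We require $p_j$ to be divisible by the denominators of all the masses of $\mu_1,\dots,\mu_{j-1}$. Then $p_j\sum_{i<j}u_{\mu_i}=\log|P|^2$ for a polynomial $P$ with $P(0)\neq0$. By \eqref{e:gauge}, property \eqref{e:one} also holds for the weight $p_j(|z|^2+\sum_{i\leq j}u_{\mu_i})$, with $Pf$ in place of $f$.

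Let $\epsilon_j>0$ be a mass allowed by Step 2 for this weight. We also require $|\mu_j|\leq2^{-j}\min\{1,\epsilon_1,\dots,\epsilon_{j-1}\}$, which holds when $p_j$ is large. Then $\mu=\sum\mu_j$ is finite and $\sum_{i>j}|\mu_i|\leq\epsilon_j$. For $\varphi=|z|^2+u_\mu$, inequality \eqref{e:discs} gives
\[
1-Q_{p_j}(0)\geq e^{-(4+1/j)\sqrt{p_j}} .
\]
The opposite bound is Theorem \ref{t:main}. \qed

\subsection{Proof of Lemma \ref{l:slow}}\label{s:34}

We will choose, in this order, a small rational $\ell>0$, a large $J$ and a large $N$. Put $m_j=(j-J/2)\ell$ for $0\leq j\leq J$, and use Section \ref{s:31} with $y_j=m_j-\ell/2$ and $a_j=2\ell$. Set
\[
S(z)=\prod_{j=1}^J\sin\frac{N(z-iy_j)}2,\qquad\gamma=1-\frac{2\ell}N,\qquad\psi(y)=2\min_j(y-m_j)^2 .
\]
The function $\psi-2y^2+2\ell\sum|y-y_j|$ is constant. Therefore
\begin{equation}\label{e:weight}
|S|^2e^{-2y^2-\gamma\log|S|^2}=\text{const}\cdot w_Ne^{-\psi}.
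\end{equation}

Let $\mathcal P$ be the Hilbert space of $2\pi/N$-periodic meromorphic functions $G$ such that $SG$ is entire and $\|G\|^2=b_0(G,G)<\infty$, where
\[
b_\tau(G,G')=\int[G\overline{G'}w_N]\,e^{-2i\tau y-\psi(y)}dy .
\]
Let $I=[2+\delta/8,2+\delta/4]$. In Steps 1 and 2 we find $\tau\in I$ and $G_*\in\mathcal P\smallsetminus\{0\}$ with
\begin{equation}\label{e:null}
b_\tau(G_*,G')=0\quad\text{for all }G'\in\mathcal P .
\end{equation}

\textit{Step 1. A finite matrix.} By Lemma \ref{l:rows}, the matrix of $(c,c')\mapsto b_\tau(G_c,G_{c'})$ converges as $N\to\infty$ to
\[
A(\tau)=\kappa\,\Delta\,\mathsf T\,\Delta,\qquad\kappa=\frac{e^{-\ell^2/2}}{4\ell},\qquad\Delta=\operatorname{diag}(e^{-i\tau m_j}).
\]
Here $\det\Delta=1$. The matrix $\mathsf T$ is tridiagonal, with entries $-1$ next to the diagonal and with diagonal $(\bar\beta,\sigma,\dots,\sigma,\beta)$, where
\[
\sigma=2\cos\tau\ell+\frac1\kappa\int_{-\ell/2}^{\ell/2}e^{-2i\tau y-2y^2}dy,\qquad
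\beta=e^{i\tau\ell}+\frac1\kappa\int_{-\ell/2}^{\infty}e^{-2i\tau y-2y^2}dy .
\]
These numbers do not depend on $J$, and $\sigma$ is real. Uniformly on $I$,
\[
\sigma=2-(\tau^2-4)\ell^2+O(\ell^4),\qquad\operatorname{Re}\beta=1+\sqrt{2\pi}\,e^{-\tau^2/2}\ell+O(\ell^2).
\]
Fix $\ell$ so small that $|\beta|>1$ and $\sigma=2\cos\theta$ on $I$, with a continuous $\theta(\tau)\in(0,\pi)$ that takes different values at the two ends of $I$. Expanding the determinant gives
\begin{align*}
\sin\theta\,\det\mathsf T&=|\beta|^2\sin(J\theta)-2\operatorname{Re}\beta\,\sin((J-1)\theta)+\sin((J-2)\theta)\\
&=\operatorname{Im}\big(e^{iJ\theta}(\beta-e^{-i\theta})(\bar\beta-e^{-i\theta})\big).
\end{align*}
The last two factors do not vanish. For large $J$, the argument of the product therefore varies by more than $2\pi$ on $I$. We fix such a $J$. Then $\det A(\tau)$ takes both signs on $I$.

\smallskip
\textit{Step 2. The remaining Fourier modes.} We have $\mathcal P=\{G_c\}\oplus\mathcal E$, where $\mathcal E$ is the closed subspace of entire functions $E=\sum_{m\neq0}E_me^{imNz}$. Fix $Y>y_J$. Parseval's formula on $Y+1\leq|y|\leq Y+2$ gives $|E_m|\leq C_Ye^{-|m|N(Y+1)}\|E\|$ for large $N$. Hence
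\begin{equation}\label{e:small}
\sup_{|y|\leq Y}|E|\leq C'_Ye^{-N}\|E\| .
\end{equation}
The part of $\|G_c\|^2$ coming from $|y|\geq Y$ is at most $C|c|^2\int_{|y|\geq Y}e^{-\psi}dy$, and $Y$ is arbitrary. So, uniformly in $\tau$ as $N\to\infty$,
\begin{equation}\label{e:cross}
|b_\tau(E,G_c)|+|b_\tau(G_c,E)|=o(1)|c|\,\|E\| .
\end{equation}

By \eqref{e:small}, replacing $w_N$ by $1$ changes $b_\tau(E,E')$ and $b_0(E,E')$ by $o(1)\|E\|\|E'\|$. After this replacement both forms are diagonal in the basis $e^{imNz}$, and the quotients of their diagonal entries are
\[
\int e^{-2i\tau y-2mNy-\psi}dy\Big/\int e^{-2mNy-\psi}dy .
\]
Since $\psi$ is quadratic with leading term $2y^2$ on each of the two outer intervals, the moduli of these quotients tend to $e^{-\tau^2/2}$, uniformly in $m\neq0$ and $\tau\in I$. Thus the operator representing $b_\tau$ on $\mathcal E$ has a uniformly bounded inverse for large $N$. It is strongly continuous in $\tau$, and therefore so is its inverse.

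For each $c$ there is now a unique $E^c\in\mathcal E$ such that $b_\tau(G_c+E^c,\cdot)$ vanishes on $\mathcal E$. Let $A_N(\tau)$ be the matrix of $(c,c')\mapsto b_\tau(G_c+E^c,G_{c'})$. It is continuous in $\tau$, and it tends to $A(\tau)$ by \eqref{e:cross}.

The involution $G^\sharp(z)=\overline{G(\bar z)}$ preserves $\mathcal E$. It sends $G_c$ to $G_{c^\sharp}$, where $c_j^\sharp=\bar c_{J-j}$, and it satisfies $b_\tau(G^\sharp,G'^\sharp)=\overline{b_\tau(G,G')}$. Reversing the order of the rows and columns of $A_N$ therefore conjugates it, so $\det A_N(\tau)$ is real. Fix $N$ so large that this determinant takes both signs on $I$. It vanishes at some $\tau\in I$, which gives \eqref{e:null}.

\smallskip
\textit{Step 3. Slow decay.} Choose $z_0$ with $S(z_0)\neq0$ and $G_*(z_0)\neq0$. Let $d\nu=w_Ne^{-\psi}dA$, and let $g_0$ be the reproducing kernel at $z_0$ of the space of meromorphic $f\in L^2(\C,d\nu)$ with $Sf$ entire. Suppose that
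\begin{equation}\label{e:fast}
\int_\C e^{(4+\delta)|x|}|g_0|^2d\nu<\infty .
\end{equation}
We claim that then
\begin{equation}\label{e:repr}
e^{-\tau z_0}G(z_0)=\int_\C e^{-\tau z}G\,\overline{g_0}\,d\nu\quad\text{for all }G\in\mathcal P .
\end{equation}
Both sides are continuous in $G$, because $2\tau<4+\delta$. By Step 2, the functions $G_c$ and $e^{imNz}$ span a dense subspace of $\mathcal P$. For these, apply the reproducing property to $e^{-\tau z-\epsilon z^2}G$ and let $\epsilon\searrow0$. Dominated convergence applies since $e^{-\psi}\leq e^{-2y^2+C|y|}$. This proves \eqref{e:repr}.

By \eqref{e:fast}, the sum of the translates of $e^{-\tau z}g_0$ under $(2\pi/N)\mathbb Z$ converges in $L^2(d\nu)$ on each period strip, and defines some $G'\in\mathcal P$. Cutting the integral in \eqref{e:repr} into period strips gives
\[
e^{-\tau z_0}G_*(z_0)=\frac{2\pi}N\,b_\tau(G_*,G')=0,
\]
a contradiction. So \eqref{e:fast} fails.

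Finally, $2y^2-|z-z_0|^2$ is harmonic. In view of \eqref{e:weight}, translating $z_0$ to the origin and changing the holomorphic frame gives the lemma. The zeros of $S$ form $J$ arithmetic progressions, so their number in $\D_R$ is $O(R)$. \qed

\section{Applications}\label{s:app}

We first return to punctured Riemann surfaces. The metrics required in (A) and (B) come from the following lemma.

\begin{lem}\label{l:minor}
Let $F\to\overline\Sigma$ have positive degree. Let $\varphi$ be a weight on $F$ which is continuous on $\Sigma$ and equals $-m\log t$ in some frame near each puncture, where $m\geq1$. Then $F$ has a subharmonic weight $\varphi'\leq\varphi$ which equals $\varphi$ near $D$.
\end{lem}

\begin{proof}
Take a smooth weight $\varphi_0$ on $F$ with positive curvature. Near $a\in D$ it equals $c_a+O(|z|)$ in the given frame. At each puncture subtract $\epsilon\chi\log t$, with a fixed cut-off $\chi$. For small $\epsilon\in(0,1)$ the curvature stays positive. Next, cut off $\varphi_0-c_a$ on $\delta\leq|z|\leq2\delta$, so that it vanishes for $|z|\leq\delta$. This changes the Laplacian by $O(1/\delta)$ on that annulus, where the Laplacian of $-\epsilon\log t$ has order $\delta^{-2}|\log\delta|^{-2}$. For small $\delta$ we obtain a subharmonic weight $\varphi_1$, equal to $c_a-\epsilon\log t$ for $t\geq t_0$. We take $t_0$ so large that $\varphi=-m\log t$ there.

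For large $T$ we have $\varphi_1-T\leq\varphi$ outside the sets $\{t>t_0\}$. The convex functions $f_1=c_a-T-\epsilon\log t$ and $f_2=-m\log t$ have a common tangent. It touches them at $t_1=\epsilon t_2/m$ and at $t_2$ respectively, where $(m-\epsilon)\log t_2=T+O(1)$. In particular $t_1>t_0$ for large $T$.

Replace $\varphi_1-T$ by this tangent on $[t_1,t_2]$ and by $f_2$ on $[t_2,\infty)$. The result is convex in $t\geq t_0$, hence subharmonic. It lies below $f_2$ on $[t_1,t_2]$, and also on $[t_0,t_1]$ because $f_1-f_2$ is increasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cusp}]
Let $\deg L>0$. Choose $p_0\geq3$ such that $F=L^{p_0}\otimes K_{\overline\Sigma}^*\otimes\mathcal O(-D)$ has positive degree. The metric induced on $F|_\Sigma$ by $h$ and $\omega_\Sigma$ has weight $-(p_0-2)\log t$ in the frame $e^{p_0}\otimes z\partial_z$. Lemma \ref{l:minor}, applied to $L$ and to $F$, gives (A) and (B) for $M=\overline\Sigma$, $X=\Sigma$, a small disc $U$ around a puncture, and a small smooth form $\omega$.

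The Poincar\'e model satisfies (A) and (B) on the same $U$, with $M=\D$, $X=\D^*$ and $p_0=2$. By Theorem \ref{t:main}, both $B_p/B_p^U$ and $B_p^{\D^*}/B_p^U$ are $1+O(e^{-c\sqrt p})$ on any smaller punctured disc. This proves the first assertion.

By $(\alpha)$, a square integrable holomorphic section of $L^p$ extends to $\overline\Sigma$ and vanishes on $D$. If $\deg L\leq0$, it is identically zero.
\end{proof}

We turn to Kodaira maps, in the general setting (A), (B). In a local frame, let $\gamma_p=\frac{i}{2\pi}\partial\db\log\sum|s_j|^2$, where $(s_j)$ is an orthonormal basis of the Bergman space of $X$. This is the pull-back of the Fubini--Study form. Define $\gamma_p^U$ in the same way from $U\cap X$.

\begin{thm}
Let $\epsilon_p(x)=Ce^{-2\sqrt{2p}\,d(x)}$, with $C$ as in Theorem \ref{t:jets} for $k=1$. At every point where $Q_p$ is defined and $\epsilon_p<1$,
\[
(1-\epsilon_p)\,\gamma_p^U\leq\gamma_p\leq(1-\epsilon_p)^{-1}\gamma_p^U .
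\]
\end{thm}

\begin{proof}
Let $\Lambda_0$ be evaluation at $x$, and $\Lambda_\xi$ the derivative along $\xi\in T_x^{1,0}X$. We have $K_M(\Lambda)=\sum|\Lambda s_j|^2$. Hence the Levi form of $\log\sum|s_j|^2$ at $\xi$ equals
\[
\min_{c\in\C}K_M(\Lambda_\xi-c\Lambda_0)\big/K_M(\Lambda_0).
\]
The same formula holds for $U$. Apply Theorem \ref{t:jets} to the numerator and to the denominator.
\end{proof}

\begin{rmk}\label{r:deriv}
The Euclidean derivatives of $Q_p$ need not stay bounded. Take $M=X=\D_{1/2}$, $U=\D_{1/4}$, $dv=dA$ and $\varphi=-t^{2/3}$. Then $\varphi_{z\bar z}=\frac29t^{-4/3}e^t$ has a positive lower bound, so (A) and (B) hold for a suitable $\omega$. For $j=0,1$, Laplace's method gives
\[
N_j:=\|z^j\|_X^2=\pi\int_{\log4}^\infty e^{pt^{2/3}-(j+1)t}dt=\exp\Big(\frac{(4+o(1))\,p^3}{27(j+1)^2}\Big),
\]
whereas $\Delta_j:=N_j-\|z^j\|_U^2$ satisfies $|\log\Delta_j|=O(p)$. Expanding both kernels in monomials, we find
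\[
\frac{\partial^2Q_p}{\partial z\,\partial\bar z}(0)
=\frac{N_0-\Delta_0}{N_0}\cdot\frac{N_1\Delta_0-N_0\Delta_1}{N_1(N_1-\Delta_1)}
=-\exp\Big(\frac{(2+o(1))\,p^3}{27}\Big).
\]
So the derivative estimate in Theorem \ref{t:AMM} depends on the type of the singularity, while the estimate for the quotient itself does not.
\end{rmk}

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.
\bibitem{AMM1} H. Auvray, X. Ma, G. Marinescu, \emph{Bergman kernels on punctured Riemann surfaces}, arXiv:1604.06337.
\bibitem{AMM2} H. Auvray, X. Ma, G. Marinescu, \emph{Quotient of Bergman kernels on punctured Riemann surfaces}, arXiv:2004.03858.
\bibitem{BD} Z. B\l ocki, T. Darvas, \emph{Sharp $C^{1,\bar1}$ estimates in K\"ahler quantization and non-pluripolar Radon measures}, arXiv:2602.03111.
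\bibitem{Ch} M. Christ, \emph{On the $\db$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991), 193--230.
\bibitem{CF} M. Christ, S. Fu, \emph{Compactness in the $\db$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov--Bohm effect}, Adv. Math. 197 (2005), 1--40.
\bibitem{De} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\db$ equation}, Ann. Inst. Fourier 48 (1998), 967--997.
\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.
\bibitem{MM} X. Ma, G. Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015), 1327--1347.
\bibitem{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.
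\bibitem{Sun} J. Sun, \emph{Estimations of the Bergman kernel of the punctured disk}, arXiv:1706.01018.
\bibitem{Zhou} S. Zhou, \emph{Peak sections and Bergman kernels on K\"ahler manifolds with complex hyperbolic cusps}, arXiv:2211.04091.
\end{thebibliography}

\end{document}
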